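\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}

\def\ann{\operatorname{Ann}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\RHom{\operatorname{RHom}}
\def\id{\operatorname{id}}
\def\pd{\operatorname{pd}}
\def\spec{\operatorname{Spec}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\Q{\mathbb{Q}}
\def\V{\mathrm{V}}
\def\W{\mathrm{W}}

\begin{document}
\title[Uniform stability of injective dimensions]{A short proof of the uniform stability of injective dimensions of localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

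\begin{abstract}
Let $M$ be a finitely generated module over a commutative noetherian ring $R$, and let $I$ be an ideal.
Kimura proved, under any one of three additional hypotheses, that the injective dimension of $(M/I^nM)_\p$ is constant in $n$ beyond a bound independent of the prime ideal $\p$.
We give a short proof which needs none of these hypotheses.
The same method yields the accompanying theorems on Bass numbers, Betti numbers and projective dimensions.
\end{abstract}
\maketitle

\section{Introduction}

By a ring we always mean a commutative noetherian ring.
Fix a ring $R$, an ideal $I$, and a finitely generated $R$-module $M$.
When $R$ is local, the homological invariants of $M/I^nM$ behave regularly for large $n$.
The depth becomes constant by a theorem of Brodmann \cite{Br}.
Kodiyalam \cite{Ko} showed that each Bass number and each Betti number becomes a polynomial in $n$, and that the injective and projective dimensions become constant; see \cite{DGPPS} for an extension to coherent functors and several ideals.
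Applied to the localizations of an arbitrary ring, these results give one bound on $n$ for each prime ideal, and one may ask for a common bound.
For depth, this was studied by Rotthaus and \c{S}ega \cite{RS} and by Kimura \cite{Ki1}.

For injective dimension, Kimura \cite[Theorem 1.1]{Ki2} found a common bound in three cases: when $M$ or some $M/I^nM$ with $n>0$ has finite injective dimension, when $\bar R=R/(I+\ann_R M)$ is acceptable in the sense of Sharp \cite{S}, and when $\bar R$ is semi-local.
Our purpose is to give a simpler proof of that theorem.
It treats the three cases at once, and in fact applies to every ring.

\begin{thm}[Theorem \ref{id}]\label{main1}
There is an integer $k>0$ such that
$$
\id_{R_\q}(M/I^nM)_\q=\id_{R_\q}(M/I^kM)_\q
$$
for every $n\ge k$ and every $\q\in\spec R$.
\end{thm}

The proof in \cite{Ki2}, the only earlier one known to us, has two branches.
In the first two cases it shows that the finite injective dimension loci of certain graded modules are open, stabilizes the loci of their components, and then passes to $M/I^nM$.
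In the semi-local case it first controls Bass numbers over complete rings and then descends along the formal fibers.
Along the way it uses the solution of Bass' conjecture, the absence of gaps in Bass numbers \cite{FFGR,Ro}, the base change formula of Foxby and Thorup \cite{FT}, and Kodiyalam's theorems.

None of these steps or results is needed here.
From \cite{Ki2} we keep the idea of making the modules $\Ext_R^j(R/\p,M/I^nM)$ generically free over $R/\p$ and applying noetherian induction; see also Takahashi \cite{Ta} for the earlier study of the locus of a single module.
The difference is that we never require $R/\p$ to be Gorenstein on an open set.
For a general prime $\q\supseteq\p$, a Bass number at $\q$ is a linear combination of Bass numbers at $\p$, and the coefficients are the Bass numbers of the ring $(R/\p)_\q$.
These coefficients may vary wildly with $\q$, but they are nonnegative and do not involve $n$, and that suffices.
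A Koszul complex reduces the infinitely many degrees $j$ to finitely many.

The same formula gives the other main theorem of Kimura \cite[Theorem 1.2]{Ki2}, without the assumption made there that an acceptable $\bar R$ has finite dimension.

\begin{thm}[Theorems \ref{bass} and \ref{betti}]\label{main2}
For each $s\ge0$ there is $k>0$ with the following properties.
\begin{enumerate}[\rm(1)]
\item For every $\q\in\spec R$, the function $n\mapsto\mu^s(\q,M/I^nM)$ agrees with a polynomial for $n\ge k$.
If $\bar R$ is acceptable or semi-local, only finitely many polynomials occur as $\q$ varies.
\item For every $\q\in\spec R$, the function $n\mapsto\beta_s(\q,M/I^nM)$ agrees with a polynomial for $n\ge k$, and only finitely many polynomials occur as $\q$ varies.
\end{enumerate}
\end{thm}

Section 2 contains the whole proof of Theorem \ref{main1}.
Section 3 contains the proof of Theorem \ref{main2}, an example showing that the finiteness in (1) needs some hypothesis, and the analogue of Theorem \ref{main1} for projective dimension.

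\begin{conv}
Let $N$ be a finitely generated $R$-module and $\p$ a prime ideal with residue field $\kappa(\p)$.
The Bass and Betti numbers are
$$
\mu^j(\p,N)=\dim_{\kappa(\p)}\Ext^j_{R_\p}(\kappa(\p),N_\p),\qquad
\beta_j(\p,N)=\dim_{\kappa(\p)}\Tor_j^{R_\p}(\kappa(\p),N_\p).
$$
Thus they are the ranks of $\Ext_R^j(R/\p,N)$ and $\Tor^R_j(R/\p,N)$ over the domain $R/\p$.
For a local ring $S$ with residue field $\kappa$ we write $\mu^j(S)=\dim_\kappa\Ext_S^j(\kappa,S)$, which is $0$ for $j<0$.
The zero module has injective and projective dimension $-\infty=\sup\emptyset$.
For $f\in R\setminus\p$ we put
$$
\W(\p,f)=\{\q\in\spec R\mid \p\subseteq\q,\ f\notin\q\}.
$$
\end{conv}

\section{Stability of injective dimensions}

This section proves Theorem \ref{main1} from four short lemmas.
Besides basic homological algebra and Krull's height theorem, we use three textbook facts.
\begin{enumerate}[\rm(A)]
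\item \cite[Proposition 3.1.14 and Theorem 3.1.17]{BH}
A finitely generated module $N$ over a local ring $(S,\m)$ satisfies $\id_SN=\sup\{j\mid\mu^j(\m,N)\ne0\}$.
If $N\ne0$ and $\id_SN<\infty$, then $\id_SN=\depth S$.
\item \cite[Theorem 24.1]{M} (Generic freeness.)
If $D$ is a domain and $E$ is a finitely generated module over a finitely generated $D$-algebra, then $E_f$ is $D_f$-free for some nonzero $f\in D$.
\item \cite[Theorem 4.1.3]{BH}
The Hilbert function of a finitely generated graded module over a standard graded algebra over a field is eventually polynomial.
\end{enumerate}

We begin with the formula for Bass numbers.
It extends \cite[Lemma 3.1(1)]{Ki2}, where $S$ is Gorenstein, and has the same shape as the formula of \cite{FT} for flat maps.

\begin{lem}\label{formula}
Let $\p\subseteq\q$ be prime ideals, $S=(R/\p)_\q$, and $N$ a finitely generated $R$-module.
If $\Ext_R^j(R/\p,N)_\q$ is $S$-free for $0\le j\le s$, then
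$$
\mu^s(\q,N)=\sum_{j=0}^s\mu^j(\p,N)\,\mu^{s-j}(S).
$$
\end{lem}

\begin{proof}
We may assume that $R$ is local with maximal ideal $\q$ and residue field $\kappa$.
Consider the complex of $S$-modules $C=\RHom_R(S,N)$.
For $0\le j\le s$, the module $H^j(C)=\Ext^j_R(S,N)$ is free of rank $\mu^j(\p,N)$.
Lifting bases to cocycles gives a chain map
$$
P=\bigoplus_{j=0}^sH^j(C)[-j]\longrightarrow C
$$
which is bijective on cohomology in degrees $\le s$.
Since $H^{s+1}(P)=0$, its cone $Q$ has no cohomology in degrees $\le s$, and so neither has $\RHom_S(\kappa,Q)$.
Together with adjunction, this gives
$$
\Ext_R^s(\kappa,N)\cong\Ext_S^s(\kappa,C)\cong\Ext_S^s(\kappa,P)\cong\bigoplus_{j=0}^s\Ext_S^{s-j}(\kappa,H^j(C)).
$$
Now take dimensions over $\kappa$.
\end{proof}

Injective dimension involves all Bass numbers, whereas generic freeness can be applied only finitely many times.
The next lemma resolves this.
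Its proof is the kind of dimension shifting that underlies Serre's bound for Betti numbers in terms of Koszul homology.

\begin{lem}\label{koszul}
Let $K$ be the Koszul complex on $x_1,\dots,x_r\in R$, and suppose that every $H_i(K)$ is free over $S=R/(x_1,\dots,x_r)$.
Let $N$ be an $R$-module.
If $\Ext_R^j(S,N)=0$ for $r<j\le2r+1$, then $\Ext_R^j(S,N)=0$ for all $j>r$.
\end{lem}

\begin{proof}
Let $B_i\subseteq K_i$ be the module of boundaries and put $C_i=K_i/B_i$, so that $C_0=S$ and $C_r=R$.
For $1\le i\le r$ we have exact sequences
$$
0\to B_{i-1}\to K_{i-1}\to C_{i-1}\to0,\qquad 0\to H_i(K)\to C_i\to B_{i-1}\to0.
$$
Let $j\ge2r+2$, and assume inductively that the vanishing holds in degrees $r+1,\dots,j-1$.
Then $\Ext_R^{j-i-1}(H_i(K),N)=0$ for $1\le i\le r$, so the two sequences give
$$
\Ext_R^{j-i+1}(C_{i-1},N)\cong\Ext_R^{j-i}(B_{i-1},N)\hookrightarrow\Ext_R^{j-i}(C_i,N).
$$
Composing these maps embeds $\Ext_R^j(S,N)$ in $\Ext_R^{j-r}(R,N)=0$.
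\end{proof}

The powers of $I$ enter only through the following lemma.
The projectivity in it is due to Kimura \cite[Lemma 3.2]{Ki2} and the polynomial rank to Kodiyalam \cite{Ko}.
We obtain both from one short exact sequence, by an Artin--Rees argument of the type used by Levin \cite{L} for powers of the maximal ideal.
The case of Tor will be used only in Section 3.

\begin{lem}\label{generic}
Let $\p$ be a prime ideal, $j\ge0$, and let $T$ be $\Ext_R^j(R/\p,-)$ or $\Tor^R_j(R/\p,-)$.
There are $f\in R\setminus\p$ and $\varphi\in\Q[x]$ such that, for all large $n$, the $(R/\p)_f$-module $T(M/I^nM)_f$ is projective of rank $\varphi(n)$.
\end{lem}

\begin{proof}
If $I\nsubseteq\p$, take $f\in I\setminus\p$ and $\varphi=0$.
Assume $I\subseteq\p$.
The module $L=\bigoplus_{n\ge0}I^nMt^n\subseteq M[t]$ is finitely generated over the Rees ring $A=R[It]$.
Resolving $R/\p$ by free modules of finite rank exhibits $T(L)=\bigoplus_nT(I^nM)t^n$ as a graded subquotient of a finite direct sum of copies of $L$.
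So $T(L)$ is a finitely generated graded $A/\p A$-module, and $T(L)_n=It\cdot T(L)_{n-1}$ for large $n$.
The map $T(L)\to T(M[t])=T(M)[t]$ is $A$-linear, and $It$ annihilates its target because $\p T(M)=0$.
Hence $T(I^nM)\to T(M)$ is zero for large $n$.

All of this also holds for the functor $T'$ following $T$ in the long exact sequence, namely $\Ext_R^{j+1}(R/\p,-)$ or $\Tor^R_{j-1}(R/\p,-)$.
For large $n$ we therefore have an exact sequence of $R/\p$-modules
$$
0\to T(M)\to T(M/I^nM)\to T'(L)_n\to0.
$$
By (B), there is $f\in R\setminus\p$ such that $T(M)_f$ and $T'(L)_f$ are free over $(R/\p)_f$.
As $T'(L)_n$ is a direct summand of $T'(L)$, both outer terms become projective on inverting $f$, and so does the middle term.
Its rank is the rank of $T(M)$ plus the value at $n$ of the Hilbert function of $T'(L)\otimes_R\kappa(\p)$.
This is eventually polynomial by (C).
\end{proof}

The last lemma is the usual form of noetherian induction.

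\begin{lem}\label{cover}
Choose $f_\p\in R\setminus\p$ for each prime ideal $\p$.
Then finitely many of the sets $\W(\p,f_\p)$ cover $\spec R$.
\end{lem}

\begin{proof}
Otherwise there is a minimal closed set which is not covered by finitely many of them.
It is nonempty and irreducible, so it equals $\V(\p)$ for some prime $\p$.
But $\V(\p)$ is the union of $\W(\p,f_\p)$ and the smaller closed set $\V(\p+f_\p R)$, a contradiction.
\end{proof}

We now put the lemmas together.

\begin{thm}\label{id}
There is $k>0$ such that, for every $\q\in\spec R$, the value of $\id_{R_\q}(M/I^nM)_\q$ is the same for all $n\ge k$.
\end{thm}

\begin{proof}
By Lemma \ref{cover}, it suffices to find, for a given prime $\p$, an element $f\notin\p$ and an integer $k$ that works for all $\q\in\W(\p,f)$.
Let $K$ be the Koszul complex on generators $x_1,\dots,x_r$ of $\p$; its homology is finitely generated over $R/\p$.
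Apply (B) to this homology and Lemma \ref{generic} in degrees $0,\dots,2r+1$, and let $f\notin\p$ be the product of the resulting elements.
We obtain $k>0$ and polynomials $\varphi_0,\dots,\varphi_{2r+1}$ such that for all $\q\in\W(\p,f)$ and $n\ge k$:
\begin{itemize}
\item $H_i(K)_\q$ is free over $(R/\p)_\q$ for every $i$;
\item $\Ext_R^j(R/\p,M/I^nM)_\q$ is free over $(R/\p)_\q$ of rank $\mu^j(\p,M/I^nM)=\varphi_j(n)$ for $0\le j\le 2r+1$.
\end{itemize}
Enlarge $k$ so that each nonzero $\varphi_j$ is positive at every $n\ge k$.
Let $\q\in\W(\p,f)$ and $n\ge k$, and write $N=M/I^nM$.

Suppose that $\varphi_j\ne0$ for some $r<j\le 2r+1$.
Then $\mu^j(\p,N)\ne0$ and $j>r\ge\dim R_\p$, so $\id_{R_\p}N_\p=\infty$ by (A).
Localization does not increase injective dimension, and hence $\id_{R_\q}N_\q=\infty$ for every $n\ge k$.

Suppose instead that $\varphi_j=0$ for all $r<j\le2r+1$.
Lemma \ref{koszul}, applied over $R_\q$, gives $\Ext_R^j(R/\p,N)_\q=0$ for all $j>r$.
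Thus Lemma \ref{formula} applies for every $s\ge0$, and reads
$$
\mu^s(\q,N)=\sum_{j=0}^r\varphi_j(n)\,\mu^{s-j}((R/\p)_\q).
$$
Each summand is either zero for all $n\ge k$ or positive for all $n\ge k$.
So the set $\{s\mid\mu^s(\q,N)\ne0\}$ does not depend on $n\ge k$, and by (A) its supremum is $\id_{R_\q}N_\q$.
\end{proof}

\section{Growth of Bass numbers and Betti numbers}

In this section the homological degree is fixed, so Lemma \ref{koszul} is not needed.
For semi-local rings we use a known inequality (see \cite{F} and \cite[Section 3]{Ki2}), whose proof we include.

\begin{lem}\label{adjacent}
Let $N$ be a finitely generated $R$-module, and let $\p\subsetneq\q$ be prime ideals with no prime ideal strictly between them.
Then $\mu^i(\p,N)\le\mu^{i+1}(\q,N)$ for all $i$.
\end{lem}

\begin{proof}
We may assume that $R$ is local with maximal ideal $\q$.
Put $S=R/\p$, take $a\in\q\setminus\p$, and write $\ell$ for length.
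On finitely generated $S$-modules, the function $E\mapsto\ell(E/aE)-\ell(0:_Ea)$ is additive and vanishes on the residue field, so it is $\ell(S/aS)$ times the rank.
For $E=\Ext_R^i(S,N)$, the sequence $0\to S\xrightarrow{a}S\to S/aS\to0$ embeds $E/aE$ in $\Ext_R^{i+1}(S/aS,N)$.
Therefore
$$
\ell(S/aS)\,\mu^i(\p,N)\le\ell(E/aE)\le\ell(\Ext_R^{i+1}(S/aS,N))\le\ell(S/aS)\,\mu^{i+1}(\q,N),
$$
where the last inequality comes from a composition series of $S/aS$.
\end{proof}

We use only one clause of the definition of an acceptable ring: every finitely generated algebra over it has open Gorenstein locus.

\begin{thm}\label{bass}
Let $s\ge0$.
There are $k>0$ and polynomials $\Phi_\q\in\Q[x]$, indexed by $\q\in\spec R$, such that $\mu^s(\q,M/I^nM)=\Phi_\q(n)$ for all $\q$ and all $n\ge k$.
If $\bar R=R/(I+\ann_RM)$ is acceptable or semi-local, then the set $\{\Phi_\q\mid\q\in\spec R\}$ is finite.
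\end{thm}

\begin{proof}
By Lemma \ref{cover}, it suffices to prove both assertions on some $\W(\p,f)$ for each prime $\p$.
If there is $f\in(I+\ann_RM)\setminus\p$, then $(M/I^nM)_f=0$ for all $n$ and we are done.
So assume that $D=R/\p$ is a quotient of $\bar R$.
Lemmas \ref{generic} and \ref{formula} give $f\notin\p$, $k>0$ and $\varphi_0,\dots,\varphi_s\in\Q[x]$ such that
$$
\mu^s(\q,M/I^nM)=\sum_{j=0}^s\varphi_j(n)\,\mu^{s-j}(D_\q)\qquad(\q\in\W(\p,f),\ n\ge k).
$$
This proves the first assertion.
For the second, we only have to bound the integers $\mu^i(D_\q)$ with $0\le i\le s$ and $\q\in\W(\p,f)$.

If $\bar R$ is acceptable, the Gorenstein locus of $D$ is open and contains the zero ideal.
After replacing $f$ by a suitable multiple outside $\p$, each $D_\q$ is Gorenstein, so $\mu^i(D_\q)\le1$.
If $\bar R$ is semi-local, then $D$ is semi-local and hence of finite dimension.
Lemma \ref{adjacent}, applied to the ring $D$ along a saturated chain of primes, gives $\mu^i(D_\q)\le\mu^{i+h}(D_\m)$ for some maximal ideal $\m$ of $D$ and some $0\le h\le\dim D$.
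There are only finitely many such triples $(i,h,\m)$.
\end{proof}

Unlike Theorem \ref{id}, the finiteness assertion above fails over some rings.

\begin{ex}
Let $F$ be a field and $t_3,t_4,\dots$ indeterminates.
Let $B$ be the $F$-algebra generated by $t_e^e,t_e^{e+1},\dots,t_e^{2e-1}$ for all $e\ge3$, and let $P_e=(t_e^e,\dots,t_e^{2e-1})B$.
Let $R$ be the localization of $B$ at the complement of $\bigcup_eP_e$.
This is an instance of Hochster's construction \cite{H}, by which $R$ is a noetherian domain with maximal ideals $\m_e=P_eR$.
The ring $R_{\m_e}$ is the localization of $F_e[t_e^e,\dots,t_e^{2e-1}]$ at its homogeneous maximal ideal, where $F_e=F(t_i\mid i\ne e)$.
Its quotient by $t_e^e$ has socle with basis $t_e^{e+1},\dots,t_e^{2e-1}$, so $\mu^1(\m_e,R)=e-1$.
For $I=0$, $M=R$ and $s=1$, we get the infinitely many constant polynomials $\Phi_{\m_e}=e-1$.
\end{ex}

For Betti numbers, no coefficients depending on $\q$ appear.
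The next lemma is \cite[Lemma 3.1(2)]{Ki2}, for which we give a direct proof.

\begin{lem}\label{torformula}
Let $\p\subseteq\q$ be prime ideals, $S=(R/\p)_\q$, and $N$ a finitely generated $R$-module.
If $\Tor^R_j(R/\p,N)_\q$ is $S$-free for $0\le j\le s$, then $\beta_s(\q,N)=\beta_s(\p,N)$.
\end{lem}

\begin{proof}
Tensor a minimal $R_\q$-free resolution of $N_\q$ with $S$ to get a complex $(G,\partial)$.
If $j\le s$ and $\partial_j=0$, then $G_j/\partial_{j+1}(G_{j+1})=H_j(G)$ is free.
Thus $\partial_{j+1}(G_{j+1})$ is a direct summand of $G_j$ contained in $\q G_j$, and so $\partial_{j+1}=0$.
Starting from $\partial_0=0$, we arrive at $G_s=H_s(G)$.
Now compare ranks.
\end{proof}

\begin{thm}\label{betti}
Let $s\ge0$.
There are $k>0$ and a finite subset of $\Q[x]$ such that, for every $\q\in\spec R$, the function $n\mapsto\beta_s(\q,M/I^nM)$ agrees for $n\ge k$ with a member of this subset.
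\end{thm}

\begin{proof}
For each prime $\p$, Lemmas \ref{generic} and \ref{torformula} give $f\notin\p$, $k>0$ and $\psi\in\Q[x]$ with $\beta_s(\q,M/I^nM)=\psi(n)$ for all $\q\in\W(\p,f)$ and $n\ge k$.
Lemma \ref{cover} finishes the proof.
\end{proof}

Finally, we recover \cite[Corollary 3.13]{Ki2}.

\begin{cor}
There is $k>0$ such that, for every $\q\in\spec R$, the value of $\pd_{R_\q}(M/I^nM)_\q$ is the same for all $n\ge k$.
\end{cor}

\begin{proof}
Let $\p$ be a prime of height $h$.
As in the preceding proof, there are $f\notin\p$, $k>0$ and polynomials $\psi_0,\dots,\psi_{h+1}$ with $\beta_j(\q,M/I^nM)=\psi_j(n)$ for all $0\le j\le h+1$, $\q\in\W(\p,f)$ and $n\ge k$.
Enlarge $k$ so that each nonzero $\psi_j$ is positive at every $n\ge k$, and take such $\q$ and $n$.
If $\psi_{h+1}=0$, then $\pd_{R_\q}(M/I^nM)_\q=\sup\{j\le h\mid\psi_j\ne0\}$.
Otherwise $\pd_{R_\p}(M/I^nM)_\p$ exceeds $\dim R_\p$, so it is infinite by the Auslander--Buchsbaum formula, and then $\pd_{R_\q}(M/I^nM)_\q=\infty$.
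In both cases the value is independent of $n$, and Lemma \ref{cover} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Br} M. Brodmann, The asymptotic nature of the analytic spread, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{86} (1979), 35--39.
\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem{DGPPS} S. Dey, D. Ghosh, S. Pramanik, T. J. Puthenpurakal and S. Sahoo, Coherent functors, powers of ideals, and asymptotic stability, arXiv:2506.00529.
\bibitem{FFGR} R. Fossum, H.-B. Foxby, P. Griffith and I. Reiten, Minimal injective resolutions with applications to dualizing modules and Gorenstein modules, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{45} (1975), 193--215.
\bibitem{F} H.-B. Foxby, On the $\mu^i$ in a minimal injective resolution, \emph{Math. Scand.} \textbf{29} (1971), 175--186.
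\bibitem{FT} H.-B. Foxby and A. Thorup, Minimal injective resolutions under flat base change, \emph{Proc. Amer. Math. Soc.} \textbf{67} (1977), 27--31.
\bibitem{H} M. Hochster, Non-openness of loci in Noetherian rings, \emph{Duke Math. J.} \textbf{40} (1973), 215--219.
\bibitem{Ki1} K. Kimura, Asymptotic stability of depths of localizations of modules, \emph{J. Math. Soc. Japan} \textbf{77} (2025), 153--166.
\bibitem{Ki2} K. Kimura, Asymptotic behavior of homological invariants of localizations of modules, arXiv:2310.11697.
\bibitem{Ko} V. Kodiyalam, Homological invariants of powers of an ideal, \emph{Proc. Amer. Math. Soc.} \textbf{118} (1993), 757--764.
\bibitem{L} G. Levin, Local rings and Golod homomorphisms, \emph{J. Algebra} \textbf{37} (1975), 266--289.
\bibitem{M} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem{Ro} P. Roberts, Two applications of dualizing complexes over local rings, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{9} (1976), 103--106.
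\bibitem{RS} C. Rotthaus and L. M. \c{S}ega, Open loci of graded modules, \emph{Trans. Amer. Math. Soc.} \textbf{358} (2006), 4959--4980.
\bibitem{S} R. Y. Sharp, Acceptable rings and homomorphic images of Gorenstein rings, \emph{J. Algebra} \textbf{44} (1977), 246--261.
\bibitem{Ta} R. Takahashi, Openness of FID-loci, \emph{Glasgow Math. J.} \textbf{48} (2006), 431--435.
\end{thebibliography}
\end{document}
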